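\documentclass{appolb}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\fp{\mathrm{f.p.}\!}
\def\tO{\tilde O}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cS{\mathcal S}

\begin{document}
\title{Rapidity gaps and ancestry beyond the leading asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The distribution of the gap $y_0$ in diffractive onium-nucleus scattering, and that of the rapidity at which the last common ancestor of the interacting dipoles splits, are both predicted to behave as $[Y/(y_0(Y-y_0))]^{3/2}$ at large total rapidity $Y$. The first correction to this law is obtained in closed form from the exact equations, with the full dipole kernel and a proven bound on the remainder. It is of relative order $1/\sqrt Y$, does not depend on the target, and breaks the symmetry $y_0\leftrightarrow Y-y_0$. The same factor multiplies both distributions, so the correspondence between diffraction and ancestry extends to this order.
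\end{abstract}

\section{Rapidity gap distribution in onium-nucleus scattering}
\label{sec:intro}

A virtual photon that strikes a hadron at high energy may dissociate into many particles and yet leave its target intact. The final state then has an empty region, the {\it rapidity gap}. Such events were frequent at HERA, and they will be measured with nuclear targets at the Electron-Ion Collider. In the color dipole model~\cite{Mueller}, they are described by the scattering of an onium of size $r$.

We multiply all rapidities by $\bar\alpha=\alpha_sN_c/\pi$. The total rapidity is $Y$, the gap is $y_0$, and $\tilde y_0=Y-y_0$. The $S$-matrix element $S=1-T$ obeys the Balitsky-Kovchegov (BK) equation~\cite{BK}
\be
\partial_yS(r)=\int dp\,[S(r')S(r'')-S(r)],\qquad
dp=\frac{d^2r'}{2\pi}\frac{r^2}{r'^2r''^2},
\label{eq:BK}
\ee
where $r''=|r-r'|$. Following Kovchegov and Levin (KL)~\cite{KL}, let $S_2=1-T_{\rm in}$ solve Eq.~(\ref{eq:BK}) for $y\ge y_0$, with $S_2=S^2$ at $y=y_0$. The cross section for a gap of at least $y_0$ is $2T-T_{\rm in}$, and $\sigma_{\rm tot}=2T$. The gap density is therefore $G=\partial_{y_0}T_{\rm in}$, at fixed total rapidity.\footnote{As usual, all functions are the classical solutions of their equations, and $S$, $S_2$ take values in $[0,1]$.}

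The ancestry density $P$, called $p_>$ in Ref.~\cite{LM}, is the joint probability density that the onium scatters and that the last common ancestor of the interacting dipoles splits at $y_0$. Both $G$ and $P$ solve the linear equation
\be
\partial_yW(r)=\int dp\,\big\{W(r')[1-B(r'')]+[1-B(r')]W(r'')-W(r)\big\}.
\label{eq:lin}
\ee
The background $B$ and the initial condition at $y=y_0$ are
\be
\begin{aligned}
B&=T_{\rm in},& G&=\textstyle\int dp\,[S(r')S(r'')-S(r)]^2 &&\text{(diffraction)},\\
B&=T,& P&=\textstyle\int dp\,T(r')T(r'') &&\text{(ancestry)}.
\end{aligned}
\label{eq:ic}
\ee
The first line follows from $G=\partial_yS_2-2S\partial_yS$ at $y=y_0$.

Let $\chi$ be the BFKL characteristic function and $\gamma\equiv\gamma_0\simeq0.6275$ the solution of $\chi(\gamma)=\gamma\chi'(\gamma)$. We set $v=\chi'(\gamma)$, $\sigma^2=\chi''(\gamma)\simeq48.5$, and
\be
c_0=\frac1{\sqrt{2\pi\sigma^2}},\qquad c_p=\frac{c_0}{\gamma},\qquad
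c_1=6\pi c_p\simeq1.72,\qquad \delta=\frac{\ln2}{\gamma}.
\ee
Mueller and Munier~\cite{MM} argued that $G/\sigma_{\rm tot}$ is proportional to $[Y/(y_0\tilde y_0)]^{3/2}$, the law proposed by Derrida and Mottishaw for genealogies in branching random walks~\cite{DM}. Le Anh and Munier~\cite{LM} confirmed this shape numerically for $G$ and $P$, and left the constant open. Le, Mueller and Munier then obtained the constants from a phenomenological model of front fluctuations: $c_p$ for $P/T$~\cite{LMM1} and $c_p\ln2$ for $G/\sigma_{\rm tot}$~\cite{LMM2}. These are all leading-order statements. The next term is known for the {\it position} of the front~\cite{EvS,MP}, and is proved for the Fisher-KPP equation~\cite{NRR}. To our knowledge, it has not been obtained for either distribution.

\medskip\noindent{\it Main result.}
Let $x=\ln(1/r^2Q_{\rm MV}^2)$. Assume that the initial amplitude is positive and non-increasing in $x$, with $|\partial_xT|\le CT$ and $T\le Ce^{-\gamma_1x}$ for some $\gamma_1>\gamma$. This includes the McLerran-Venugopalan model~\cite{MV}. Then there are a traveling wave $U(x-vy)$, with $e^{\gamma z}U(z)=z-b+O(e^{-cz})$, and a constant $a>0$ for which the following holds. Define $V=-U'/\gamma$ and
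\be
\mu_y=\frac1\gamma\Big[\ln\frac{a}{y^{3/2}}-\frac{c_1}{\sqrt y}\Big],\qquad
z=x-vY-\mu_Y,\qquad
\nu=2\delta c_p\frac{y_0-\tilde y_0}{\sqrt{Yy_0\tilde y_0}}.
\label{eq:mu}
\ee
For $Y\to\infty$, uniformly for $y_0/Y$ in a compact subset of $(0,1)$ and $0\le z\le\sqrt Y$,
\be
\begin{aligned}
T&=U(z)\,e^{-z^2/2\sigma^2Y}+O(\mathcal R),\\
P&=\Lambda\,\big[V(z)\,e^{-z^2/2\sigma^2\tilde y_0}+O(\mathcal R)\big],\\
G&=\Lambda\ln2\,\big[e^{-\gamma\nu}V(z-\delta-\nu)\,e^{-z^2/2\sigma^2\tilde y_0}+O(\mathcal R)\big].
\end{aligned}
\label{eq:main}
\ee
Here $\mathcal R=Y^\epsilon(Y^{-3/5}+z/Y)(1+z)e^{-\gamma z}$ for any $\epsilon>0$, and
\be
\boxed{
\begin{gathered}
\Lambda=c_p\left[\frac{Y}{y_0\tilde y_0}\right]^{3/2}(1+\Theta),\\
\Theta=\frac3{\gamma_0}\sqrt{\frac{2\pi}{\chi''(\gamma_0)}}
\left[\frac1{\sqrt Y}-\frac1{\sqrt{y_0}}
+\frac{(\sqrt Y-\sqrt{y_0})^2}{2\sqrt{Yy_0\tilde y_0}}\right].
\end{gathered}}
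\label{eq:Theta}
\ee

The new element is the correction of order $1/\sqrt Y$ to $P$ and $G$. The leading terms and the expansion of $\mu_y$ are the predictions quoted above; we do not assume them, and they come out of the proof.

The picture of a front as an absorbing boundary is borrowed from Refs.~\cite{MT,BBHR}, the matching of an inner to an outer region from Refs.~\cite{EvS,NRR}, and the treatment of the nonlinear term as a localized source from Ref.~\cite{BBD}. Section~\ref{sec:walk} turns these ideas into estimates for the nonlocal dipole kernel. Section~\ref{sec:fronts} applies them to $T$ and $T_{\rm in}$, and Sec.~\ref{sec:gaps} to $G$ and $P$.

\section{Random walk picture of the evolution}
\label{sec:walk}

\subsection{A walk with absorption}

Let $u=\ln(r^2/r'^2)$ and $u'=\ln(r^2/r''^2)$. Until the end of the proof, $z$ stands for $x-vy$ up to a specified constant, and $w=e^{\gamma z}W$. Since $\chi(\gamma)=\gamma v$, Eq.~(\ref{eq:lin}) becomes
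\be
\partial_tw=\cA w-\cK_Bw,
\label{eq:w}
\ee
where $t$ is the elapsed rapidity and, with $d\Pi=2e^{-\gamma u}dp$,
\[
\cA w=v\partial_zw+\!\int\! d\Pi\,[w(z+u)-w(z)],\qquad
\cK_Bw=\!\int\! d\Pi\,B(z+u')\,w(z+u).
\]
After angular integration, $d\Pi$ reduces to $e^{-\gamma u}du/|1-e^{-u}|$. The operator $\cA$ generates a centered L\'evy process $\xi$, with $\mathbb E\,e^{-\zeta(\xi_t-\xi_0)}=e^{t\Omega(\zeta)}$ and
\be
\Omega(\zeta)=\chi(\gamma+\zeta)-v(\gamma+\zeta)=\frac{\sigma^2}2\zeta^2(1+\kappa\zeta+\dots),\qquad
\kappa=\frac{\chi'''(\gamma)}{3\sigma^2}.
\ee
For $0\le B\le1$, the term $\cK_B$ absorbs the walk at each jump, with probability $B$ evaluated at the position of the sister dipole. Allowing for a source $F$ in Eq.~(\ref{eq:w}), we have, for any stopping time $\tau\le t$,
\be
w(t,z)=\mathbb E_z\Big[M_\tau\, w(t-\tau,\xi_\tau)+\int_0^\tau ds\,M_sF(t-s,\xi_s)\Big].
\label{eq:FK}
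\ee
The survival weight $M$ lies in $[0,1]$ and decreases when $B$ increases.

The amplitude $T$ solves Eq.~(\ref{eq:lin}) with $B=T/2$, and $\partial_xT$ solves it with $B=T$. The difference of two BK solutions solves it with $B$ equal to their mean. Hence the evolution preserves order, monotonicity in $x$, and the bound $|\partial_xT|\le CT$. Moreover $T\le T_{\rm in}\le2T$, and $h=e^{\gamma z}T$ stays bounded.

\medskip\noindent{\it Conventions.}
All times are at most $Y$. We write $f\lesssim g$, or $f=\tO(g)$, if $|f|\le C_\epsilon Y^\epsilon g$ for every $\epsilon>0$. Let $L$ be a large multiple of $\ln Y$. A term is {\it negligible} if it is $O(Y^{-n})$, with $n$ as large as we wish when this multiple is large enough; such terms are omitted. Up to a negligible probability, the walk has no jump larger than $L$, and $|\xi_s-\xi_0|\le L\sqrt{1+s}$. A function is {\it localized} if it is bounded by $Y^Ce^{-c|z|}$. It is {\it tame} if it is $\lesssim e^{-\alpha z}$ for every $0<\alpha<\gamma$.

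\medskip\noindent{\it The nonlinear term.}
Define $N(f_1,f_2)=e^{\gamma z}\int dp\,f_1(z+u)f_2(z+u')$. Then $\cK_Bw=2N(W,B)$, and the BK equation reads $\partial_th=\cA h-N(T,T)$. By inspection of $dp$ at $r'=0$, $r''=0$ and $r'=\infty$,
\be
\int dp\,e^{-\alpha u-\alpha'u'}<\infty\qquad\text{for }\alpha,\alpha'>0,\ \alpha+\alpha'<1.
\label{eq:conv}
\ee
This has two consequences.
\begin{itemize}
\item[(a)] If $f_1,f_2$ are tame, then $N\lesssim e^{(\gamma-\alpha)z}$ for every $0<\alpha<1$, since $2\gamma>1$. In particular $N$ is localized.
\item[(b)] If $f_1\lesssim\eta\,e^{-\gamma z}(1+z_+)^3$ and $f_2$ is tame, then $N\lesssim\eta$ on $[-L,L]$. To see it, take $\alpha$ close to $\gamma$ and $\alpha'$ close to $0$.
\end{itemize}

\noindent{\it Upper bound.}
We use the ballot estimate for a centered non-lattice walk of finite variance (Ref.~\cite{Aidekon}, Sec.~2.1): for $z\ge0$, $z_2\ge z_1\ge0$ and $n\ge1$,
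\[
\mathbb P_z\big(\xi_n\in[z_1,z_2],\ \min_{i\le n}\xi_i\ge0\big)\le C(1+z)(1+z_2-z_1)(1+z_2)\,n^{-3/2}.
\]
Let $w$ solve Eq.~(\ref{eq:w}) from localized data with $|w_0|\le\eta$, and suppose that it stays negligible for $z\le-L$. Stopping the walk below $-L$ and applying the ballot estimate at the last integer time gives
\be
w(t,z)\lesssim\eta\,(1+z_+)(1+t)^{-3/2}.
\label{eq:upper}
\ee

More is true if $B\ge c>0$ for $z\le0$. Fix $0<\gamma'<\gamma$. Since $\int d\Pi$ diverges at $u'\to+\infty$, there is $z_*$ such that $(\cA-\cK_B)e^{\gamma'z}\le-e^{\gamma'z}$ for $z\le-z_*$. Stopping the walk above $-z_*$ gives, for $z\le-z_*$,
\be
|w(t,z)|\le e^{\gamma'z}\,\sup\,e^{-(t-s)}e^{-\gamma'z'}|w(s,z')|.
\label{eq:behind}
\ee
The supremum runs over $s=0$ with any $z'$, and over $s\le t$ with $z'\ge-z_*$. As $|w|\le\eta$, the solution is then automatically negligible for $z\le-L$. Inserting Eq.~(\ref{eq:upper}) in Eq.~(\ref{eq:behind}), we also find that if $W_0$ is tame and $w_0\lesssim1$, then $(1+t)^{3/2}W$ is tame.

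\subsection{Ahead of the front}

Consider $\partial_tw=\cA w-m$, where $w_0$ and $m$ are localized and $w$ is negligible for $z\le-L$. Suppose that $w_0\lesssim1$ and $m\lesssim(1+t)^{-\rho}$, with $\rho=0$ or $3/2$. Define
\be
J[f]=\frac2{\sigma^2}\int dz\,(z-\kappa)f,\qquad j(t)=J[m(t)],\qquad I(t)=J[w(t)].
\ee
Since the walk is centered, $I'=-j$. We shall show that $j$ and $I$ determine $w$ in the region
\be
R/2\le z\le C\sqrt t,\qquad R\equiv t^{1/5},\qquad t\ge Y^\epsilon.
\label{eq:region}
\ee

\noindent{\it Method of images.}
Let $\omega(k)=-\Omega(-ik)$, so that $\mathrm{Re}\,\omega\ge c\min(k^2,\ln(2+|k|))$ for real $k$. The transition density is $\mathsf p_s(z)=\int\frac{dk}{2\pi}e^{-s\omega-ikz}$. Put $s_0=z^{3/2}$, and let $K_s=(z/s)\,\mathsf p_s(-z)$ for $s\ge s_0$ and $K_s=0$ otherwise. We claim that
\be
w(t,z)=K_tI(0)-\int_0^tds\,K_{t-s}\,j(s)+\tO(t^{-\rho-2/5}).
\label{eq:image}
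\ee

Near $k=0$, the equation $\omega(k^*)=\omega(k)$ has a second analytic solution $k^*=-k+i\kappa k^2+\dots$. With a smooth cutoff $\varrho$ of small support, equal to $1$ near $0$, define the image
\[
g_s(z')=-\int\frac{dk}{2\pi}\,\varrho(k)\,\frac{dk^*}{dk}\,e^{-s\omega(k)+ik^*(z-\kappa)-ik(z'-\kappa)}.
\]
For $s\ge s_0$, the growth of $e^{i(k+k^*)z}$ is dominated by $e^{-s\omega}$. Integration by parts then shows that $g_s$ decays faster than any power of $|z+z'|/\sqrt s$.

The function $f_s(z')=\mathsf p_s(z'-z)-g_s(z')$ solves the adjoint of $\partial_sf=\cA f$. Integrate the equation for $w(s)$ against $f_{t-s}$, from $s=0$ to $t-s_0$. At the upper end the image is negligible, because it is concentrated near $z'=-z$. The other term is $w(t,z)$, because the walk does not travel from $z$ to $[-L,L]$ in a time $s_0\ll z^2$. Thus
\be
w(t,z)=\int dz'f_t\,w_0-\int_0^{t-s_0}ds\int dz'f_{t-s}\,m(s).
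\label{eq:dual}
\ee
Only $|z'|\le L$ contributes. There we change variable from $k$ to $k^*$ in $g_s$ and move the contour back to the real axis, at a cost $O(e^{-cs})$. With $k$ restricted to a neighborhood of $0$,
\[
f_s(z')=\int\frac{dk}{2\pi}\,e^{-s\omega+ikz}\;e^{-ik\kappa}\big[e^{-ik(z'-\kappa)}-e^{-ik^*(z'-\kappa)}\big].
\]
Since $\omega'=\sigma^2k(1-\frac32i\kappa k)+O(k^3)$, the last two factors combine into $-(2i/\sigma^2)\,\omega'(k)(z'-\kappa)+O(L^3k^3)$. One integration by parts in the main term, and up to four in the remainder, give
\[
f_s(z')=\frac2{\sigma^2}(z'-\kappa)K_s+\tO\big((s+z^2)^{-2}\big).
\]
Inserting this in Eq.~(\ref{eq:dual}) proves Eq.~(\ref{eq:image}), since $z^{-2}\le4t^{-2/5}$.

\medskip\noindent{\it Expansion.}
Suppose now that, for some $0\le\beta\le2/5$,
\be
j(s)=\bar\jmath(s)+\tO(s^{-\rho-\beta}),\qquad
|\bar\jmath|+s|\bar\jmath\,'|\lesssim s^{-\rho}(1+|\ln s|).
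\label{eq:hyp}
\ee
For $\beta=0$ we may always take $\bar\jmath=0$. Then, in the region~(\ref{eq:region}),
\be
w(t,z)=e^{-z^2/2\sigma^2t}\big[c_0z\,\cS(t)-\bar\jmath(t)\big]+\tO\big(t^{-\rho}(t^{-\beta}+z^2/t)\big),
\label{eq:outer}
\ee
with
\be
\cS(t)=\frac{\cC_t}{t^{3/2}}-\fp\int_0^t\frac{\bar\jmath(s)\,ds}{(t-s)^{3/2}},\qquad
\cC_t=I(t)+\fp\int_0^t\bar\jmath(s)\,ds.
\label{eq:slope}
\ee
Finite parts are defined by analytic continuation in the exponents of $s$ and $t-s$. Dropping the Gaussian factor replaces $z^2/t$ by $z^3/t$ in the error.

For the proof, write $K_s=c_0zs^{-3/2}+\tilde K_s$. The Fourier integral gives $\tilde K_s=O(zs^{-3/2}\min(1,z^2/s))$ and, for $s\ge cz^2$,
\[
K_s=c_0zs^{-3/2}e^{-z^2/2\sigma^2s}+O(z^2s^{-5/2}),\qquad \partial_s\tilde K_s=O(z^3s^{-7/2}).
\]
Moreover $K_s\ge0$, and
\[
\int_0^\infty ds\,K_s=\mathrm{p.v.}\!\int\frac{dk}{2\pi i}\,\frac{\omega'}{\omega}\,e^{-s_0\omega+ikz}=1.
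\]
The last equality is the half-residue at $k=0$; the rest is negligible on the contour $\mathrm{Im}\,k=s_0^{-1/2}$.

Rewrite the main terms of Eq.~(\ref{eq:image}) as $K_tI(t)-\int_0^t(K_{t-s}-K_t)j\,ds$, and split the integral at $t/2$. On the first half $K_{t-s}-K_t=O(zst^{-5/2})$, and on the second half we use $\int K=1$. Replacing $j$ by $\bar\jmath$ therefore costs $\tO(t^{-\rho-\beta})$. Next, on the second half, write $\bar\jmath(s)=\bar\jmath(t)+[\bar\jmath(s)-\bar\jmath(t)]$ and use $\int K=1$ again to extract the term $\bar\jmath(t)$. In all the remaining integrals, $K$ may be replaced by $c_0zs^{-3/2}$ at a cost $\tO(z^2t^{-\rho-1})$, by the bounds on $\tilde K$. They add up to the two finite parts in Eq.~(\ref{eq:slope}). Finally, the Gaussian factor of $K_tI(t)$ may be extended to the other terms at the same cost. This proves Eq.~(\ref{eq:outer}).

\subsection{Inside the front}
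\label{sec:inner}

Let $w$ solve Eq.~(\ref{eq:w}), with a localized source $F\lesssim\eta$, during the window $[t-R^2L,t]$. Suppose that $w$ is polynomially bounded, negligible for $z\le-L$, and $\lesssim\eta R$ for $R\le z\le2R$. Then
\be
w(t,z)\lesssim\eta\,(1+z_+)\qquad\text{for }z\le R.
\label{eq:inner}
\ee
Indeed, apply Eq.~(\ref{eq:FK}) at the exit time from $[-L,R]$. The probability of not exiting within the window is $O(e^{-cL})$. Since $\xi$ is a martingale, the probability of exiting to the right is at most $(z+2L)/R$. The mean time spent in $[-L,L]$ before the exit is $O(L^2)$.

\medskip\noindent{\it Matching.}
We shall combine Eqs.~(\ref{eq:outer}) and~(\ref{eq:inner}) as follows. Suppose that Eq.~(\ref{eq:outer}) gives
\[
w=A\,[z-z_0+\tO(t^{-\beta}+z^3/t)],
\]
where $\ln A$ and $z_0$ vary by $\tO(t^{-3/5})$ across the window. Let $\bar w$ be a fixed profile with asymptote $A(z-z_0)$, such that $w-\bar w$ solves Eq.~(\ref{eq:w}) with a localized source $\lesssim At^{-3/5}$. Then, for all $z$,
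\be
w-\bar w\lesssim A\,\cE_{\beta+1/5},\qquad \cE_\beta\equiv(t^{-\beta}+z_+^2/t)(1+z_+).
\label{eq:match}
\ee
Equation~(\ref{eq:inner}) covers $z\le R$, and Eq.~(\ref{eq:outer}) covers $R\le z\le\sqrt t$. For $z\ge\sqrt t$, and for $1\le t\le Y^\epsilon$, the bound $w\lesssim A(1+z_+)$ suffices; in each application it follows from Eq.~(\ref{eq:upper}).

By~(a) and~(b), Eq.~(\ref{eq:match}) determines $j$ up to $\tO(At^{-\beta-1/5})$, which is the input~(\ref{eq:hyp}) for the next round. The three rounds $\beta=0$, $1/5$, $2/5$ lead to the error $\cE_{3/5}$. If the Gaussian factor is kept for $z\ge R$ in the last round, the error improves to $(t^{-3/5}+z/t)(1+z)$ for $0\le z\le C\sqrt t$.

\section{Total and inelastic cross sections}
\label{sec:fronts}

\subsection{The traveling wave}

Take $z=x-vt$, $w=h$, and $Y$ of order $t$. The amplitude $T$ is tame and $h\le e^{\gamma z}$, so Eq.~(\ref{eq:upper}) applies. By~(a) and~(b), $m=N(T,T)$ is localized and $\lesssim(1+t)^{-3/2}$. Thus $\rho=3/2$ and $I(t)=I_\infty+\tO(t^{-1/2})$.

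Let us check that $I_\infty>0$. By Eq.~(\ref{eq:upper}), $I_\infty$ is also the limit of $I_+(t)=(2/\sigma^2)\int(z-\kappa)_+h\,dz$. It can therefore only decrease if the initial amplitude is multiplied by a small number $\eta$. For such data, Eq.~(\ref{eq:upper}) with $Y=(2+t)/\eta$ and the inequality $T\le T^{3/4}$ give
\[
T\lesssim\big[\eta(1+t)^{-3/2}(1+z_+)e^{-\gamma z}\big]^{3/4}.
\]
Since $\gamma<3\gamma/2<1$, Eq.~(\ref{eq:conv}) yields $\int(z-\kappa)_+m\,dz\lesssim\eta^{3/2}(1+t)^{-9/4}$. By convexity, the free evolution does not decrease $I_+$. Hence $I_\infty\ge c\eta-C\eta^{4/3}>0$.

Set $a=c_0I_\infty$ and $e^{\gamma\mu^0_t}=at^{-3/2}$. Let $h_t(z)$ denote $e^{\gamma z}T$ at time $t$, with $z$ measured from $\mu_t^0$. Equation~(\ref{eq:outer}) with $\beta=0$ gives $h_t=z+\tO(1)$ on $[R,2R]$, and the same holds throughout the window. Apply Eq.~(\ref{eq:inner}) to the difference of the two BK solutions recentered at times $t$ and $t'\in[t,2t]$. We get $h_t-h_{t'}\lesssim t^{-1/5}(1+z_+)$ for $z\le R$. Summing over dyadic times, $h_t$ converges to a function $\phi=e^{\gamma z}U$, with
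\be
h_t-\phi\lesssim\cE_{1/5},\qquad \phi(z)/z\to1\quad(z\to+\infty).
\label{eq:first}
\ee
Since $\mu^0_{t+s}-\mu^0_t\to0$ at fixed $s$, the limit is stationary: $\cA\phi=n_U\equiv N(U,U)$. It inherits $0\le-U'\le CU$.

For small negative $\mathrm{Re}\,\zeta$, the transform $\hat\phi=\int e^{\zeta z}\phi\,dz$ equals $\hat n_U/\Omega$. In a thin strip around the imaginary axis, $\hat n_U$ is analytic and square integrable on vertical lines, while $\Omega$ grows linearly and vanishes only at $0$. Moving the inversion contour across the double pole gives
\be
\phi=z-b+O(e^{-cz}),\qquad \frac2{\sigma^2}\int n_U\,dz=1,\qquad J[n_U]=b.
\label{eq:phi}
\ee
The function $\psi=e^{\gamma z}V=\phi-\phi'/\gamma$ obeys $\cA\psi=\cK_U\psi$ and $\hat\psi=(1+\zeta/\gamma)\hat\phi$. In the same way,
\be
\psi=z-b-\frac1\gamma+O(e^{-cz}),\quad \frac2{\sigma^2}\int\cK_U\psi\,dz=1,\quad J[\cK_U\psi]=b+\frac1\gamma.
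\label{eq:psi}
\ee
In both cases, a shifted and rescaled profile with asymptote $A(z-z_0)$ has $j=Az_0$.

\subsection{Position of the front}

By Eqs.~(\ref{eq:first}) and~(\ref{eq:phi}), the hypothesis~(\ref{eq:hyp}) holds for $\beta=1/5$ with $\bar\jmath=as^{-3/2}(b+\mu_s^0)$. Then $\cC_t=I_\infty+\tO(t^{-1/2-\beta})$. Expanding the beta integral
\[
\fp\int_0^t\frac{s^{\ell-1}ds}{(t-s)^{3/2}}=t^{\ell-3/2}\,\frac{\Gamma(\ell)\Gamma(-\frac12)}{\Gamma(\ell-\frac12)}
\]
around $\ell=-1/2$, we get
\be
\fp\int_0^t\frac{s^{-3/2}ds}{(t-s)^{3/2}}=0,\qquad
\fp\int_0^t\frac{s^{-3/2}\ln s\,ds}{(t-s)^{3/2}}=-\frac{4\pi}{t^2}.
\label{eq:fp}
\ee
Hence $c_0\cS=at^{-3/2}[1-c_1/\sqrt t+\tO(t^{-1/2-\beta})]$. Within its error, Eq.~(\ref{eq:outer}) without the Gaussian factor is thus the asymptote of $\bar w=e^{\gamma z}U(z-\mu_t)$, with $\mu_t$ given by Eq.~(\ref{eq:mu}). Matching gives the error $\cE_{2/5}$. As $\mu_t-\mu_t^0=O(t^{-1/2})$, the same $\bar\jmath$ now serves for $\beta=2/5$, and the last round gives
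\be
e^{\gamma z}[T-U(z-\mu_t)]\lesssim e^{\gamma\mu_t}\,\cE_{3/5}.
\label{eq:T}
\ee
With the Gaussian factor kept, this is the first line of Eq.~(\ref{eq:main}).

\subsection{The Kovchegov-Levin front}
\label{sec:KL}

From now on, $t=y-y_0$ and $z=x-vy-\mu_{y_0}$. The front of $T$ lies at
\be
\bar\mu_t=\mu_{y_0+t}-\mu_{y_0}=-\frac3{2\gamma}\ln\Big(1+\frac t{y_0}\Big)+O(Y^{-1/2}),
\ee
which is bounded for $t\le\tilde y_0$. In this frame $T$ and $T_{\rm in}$ are tame. We treat at the same time the {\it stationary problem}, in which $T$ is replaced by $U$. It corresponds to $y_0=\infty$ and $\bar\mu=0$, and is labeled by a superscript $\infty$.

The function $w=e^{\gamma z}(2T-T_{\rm in})$ starts from the localized data $e^{\gamma z}T^2$. Its source is $m=2N(T,T)-N(T_{\rm in},T_{\rm in})$, so that $\rho=0$. The round $\beta=0$ gives $w=\tO(1+z^3/t)$. Together with Eq.~(\ref{eq:T}), this matches $T_{\rm in}$ to $U(z-\bar\mu_t-\delta)$, since $e^{\gamma\delta}=2$.

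Equation~(\ref{eq:phi}) then gives $\bar\jmath=-2\delta(1+s/y_0)^{-3/2}$ for the next two rounds, and $\cC_t=\tO(t^{1-\beta})$ falls within the error. We use
\be
\fp\int_0^t\frac{f(s)\,ds}{(t-s)^{3/2}}=-2\frac{d}{dt}\int_0^t\frac{f(s)\,ds}{\sqrt{t-s}}.
\label{eq:abel}
\ee
For $f=(1+s/y_0)^{-3/2}$, the last integral is $2\sqrt t/(1+t/y_0)$. Therefore
\[
e^{\gamma z}T_{\rm in}=2e^{\gamma\bar\mu_t}\big[(1+\gamma\nu_t)z-\bar\mu_t-b-\delta\big]+\tO(t^{-\beta}+z^3/t),
\]
where $\nu_t=2\delta c_p(y_0-t)/\sqrt{ty_0(y_0+t)}=O(t^{-1/2})$. After the last round,
\be
e^{\gamma z}\big[T_{\rm in}-U(z-\bar\mu_t-\delta-\nu_t)\big]\lesssim\cE_{3/5}.
\label{eq:Tin}
\ee

\section{Gaps and ancestry}
\label{sec:gaps}

Let $W$ be $G$ or $P$, in the frame of Sec.~\ref{sec:KL}. By Eqs.~(\ref{eq:T}) and~(\ref{eq:Tin}),
\be
e^{\gamma z}[B-U(z-\lambda_t)]\lesssim\cE_{3/5},\qquad
\lambda_t=\begin{cases}\bar\mu_t+\delta+\nu_t&\text{for }G,\\ \bar\mu_t&\text{for }P.\end{cases}
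\label{eq:B}
\ee
Since $B\ge T$ and $T$ is monotonic, we also have $B\ge c>0$ for $z\le0$.

\subsection{Normalization}

We first check two properties of the initial data~(\ref{eq:ic}):
\be
\begin{gathered}
W_0\lesssim e^{-\alpha z}\quad\text{for every }0<\alpha<1,\\
w_0-w_0^\infty\lesssim Y^{-3/5}\quad\text{on }[-L,L].
\end{gathered}
\label{eq:data}
\ee
For $P$, they follow from~(a), (b) and Eq.~(\ref{eq:T}). For $G$, put $D=S(r')S(r'')-S(r)$ and distinguish two regions.
\begin{itemize}
\item For $u'\ge2$ (and symmetrically for $u\ge2$), the measure is at most $C\,du'$ and $|u|\le Ce^{-u'/2}$. Hence $|D|\le Ce^{-u'/2}T(z)+T(z+u')$.
\item For $u,u'\le2$, the marginal measure is at most $Ce^u du$, and $|D|\le T(z)+T(z+u)+T(z+u')$.
\end{itemize}
Since $T$ is tame, squaring these bounds gives the first property. For the second, write the integrand as $(D-D^\infty)(D+D^\infty)$. The first factor is at most the sum of $|T-U|$ at the three points $z$, $z+u$, $z+u'$. Equation~(\ref{eq:T}) and the same two bounds give the result.

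It follows from Eqs.~(\ref{eq:upper}) and~(\ref{eq:behind}) that $(1+t)^{3/2}W$ is tame. So $m=\cK_Bw$ is localized and $\lesssim(1+t)^{-3/2}$, and $\rho=3/2$.

\medskip\noindent{\it The stationary problem.}
Here $I^\infty(t)=\cC+\tO(t^{-1/2})$, and the limit $\cC$ can be computed exactly.

For diffraction, $T^\infty_{\rm in}$ depends on $y_0$ only through $t$, so that $G^\infty=\partial_t(2U-T^\infty_{\rm in})$. Taking the moment $J$ of the equation for $2U-T^\infty_{\rm in}$, and using Eqs.~(\ref{eq:phi}) and~(\ref{eq:Tin}),
\[
I^\infty(t)=J[N(T^\infty_{\rm in},T^\infty_{\rm in})]-2J[n_U]\ \longrightarrow\ 2(b+\delta)-2b.
\]

For ancestry, $w^\infty_0=n_U=-(\cA-\cK_U)(\phi-\psi)$. The function $\phi-\psi$ is bounded, and the walk is recurrent, hence eventually absorbed. Therefore $\int_0^\infty w^\infty dt=\phi-\psi$, and
\[
\cC=J[n_U]-J[\cK_U(\phi-\psi)]=b-2b+(b+1/\gamma).
\]
In summary,
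\be
\cC=2\delta\quad\text{for }G,\qquad\qquad \cC=1/\gamma\quad\text{for }P.
\label{eq:C}
\ee

\noindent{\it Finite $y_0$.}
At $t=0$, Eq.~(\ref{eq:T}) gives $e^{\gamma z}(B-B^\infty)\lesssim(Y^{-3/5}+z_+^2/Y)(1+z_+)$. This difference of BK solutions evolves according to Eq.~(\ref{eq:FK}). Stop the walk below $-L$, and use the martingale property together with $\xi_t^2\lesssim z^2+1+t$. The result is
\[
e^{\gamma z}(B-B^\infty)\lesssim\eta_t\,(1+z_+)^3,\qquad \eta_t\equiv Y^{-3/5}+t/Y.
\]
Now $w-w^\infty$ solves Eq.~(\ref{eq:w}) with the source $(\cK_{B^\infty}-\cK_B)w^\infty$. By~(a) and~(b), this source is localized and $\lesssim\eta_t(1+t)^{-3/2}$. Apply Eq.~(\ref{eq:upper}) to the data~(\ref{eq:data}) and to the source at each time. Since $\eta_t$ increases, and $(1+t)^{-3/2}$ convolved with itself is $O((1+t)^{-3/2})$, we obtain $w-w^\infty\lesssim\eta_t(1+t)^{-3/2}(1+z_+)$. Then $j-j^\infty\lesssim\eta_t(1+t)^{-3/2}$, and
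\be
I(t)-I^\infty(t)\lesssim Y^{-3/5}+\sqrt t/Y.
\label{eq:II}
\ee
In particular, $I(t)=\cC+\tO(t^{-1/2})$ for all $t\le\tilde y_0$.

\subsection{Effect of the receding front}

We match $w$ to $\bar w=A\,\psi(z-\lambda_t)$, with $A=c_0\cS(t)$. The difference has the source $(\cK_{U(\cdot-\lambda_t)}-\cK_B)\bar w$. By Eq.~(\ref{eq:B}) and~(b), it is $\lesssim At^{-3/5}$, as Sec.~\ref{sec:inner} requires.

The rounds $\beta=0$ and $1/5$ only need $\cS=\cC t^{-3/2}[1+\tO(t^{-1/2})]$, so we take $A=\cC c_0t^{-3/2}$ there. With Eq.~(\ref{eq:psi}), they yield $j=\bar\jmath+\tO(s^{-19/10})$, where
\be
\bar\jmath(s)=\frac{\cC c_0}{s^{3/2}}\Big[b'-\frac3{2\gamma}\ln\Big(1+\frac s{y_0}\Big)\Big].
\label{eq:jbar}
\ee
The constant $b'$ is $b+1/\gamma+\delta$ for $G$ and $b+1/\gamma$ for $P$.

The last round needs $\cC_t$ more accurately. In the stationary problem, Eq.~(\ref{eq:jbar}) gives $I^\infty(t)=\cC+2\cC c_0b't^{-1/2}+\tO(t^{-9/10})$. Evaluate $\cC_t$ at $t_1=Y^{4/5}$ with the help of Eq.~(\ref{eq:II}). The terms in $b'$ cancel, and the logarithm contributes $O(\sqrt{t_1}/Y)=O(Y^{-3/5})$. Since $d\cC_t/dt=\bar\jmath-j=\tO(t^{-19/10})$, we conclude that
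\be
\cC_t=\cC+\tO(Y^{-3/5})\qquad\text{for }t_1\le t\le\tilde y_0.
\ee

By Eq.~(\ref{eq:fp}), the non-universal constant $b'$ also drops out of the finite part in Eq.~(\ref{eq:slope}). For the logarithm, we write $\ln(1+s/y_0)=\int_{y_0}^\infty s\,dq/[q(q+s)]$ and obtain
\[
\int_0^t\frac{\ln(1+s/y_0)\,ds}{s^{3/2}\sqrt{t-s}}
=\int_{y_0}^\infty\frac{\pi\,dq}{q^{3/2}\sqrt{q+t}}
=\frac{2\pi}t\Big(\sqrt{1+t/y_0}-1\Big).
\]
Equation~(\ref{eq:abel}) then gives, at $t=\tilde y_0$,
\[
\fp\int_0^t\frac{\ln(1+s/y_0)\,ds}{s^{3/2}(t-s)^{3/2}}=\frac{2\pi(\sqrt Y-\sqrt{y_0})^2}{\tilde y_0^2\sqrt{Yy_0}}.
\]
Hence
\be
\cS=\frac{\cC}{\tilde y_0^{3/2}}\big[1+\theta+\tO(Y^{-3/5})\big],\qquad
\theta=\frac{c_1}2\,\frac{(\sqrt Y-\sqrt{y_0})^2}{\sqrt{Yy_0\tilde y_0}}.
\ee
The last matching round, with $\lambda\equiv\lambda_{\tilde y_0}$, gives
\be
W=\frac{\cC c_0(1+\theta)}{\tilde y_0^{3/2}}\,e^{-\gamma\lambda}
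\big[V(z-\lambda)\,e^{-z_+^2/2\sigma^2\tilde y_0}+O(\mathcal R)\big].
\label{eq:last}
\ee
Finally, by Eq.~(\ref{eq:mu}),
\be
e^{-\gamma\bar\mu_{\tilde y_0}}=\Big(\frac Y{y_0}\Big)^{3/2}\Big[1+\frac{c_1}{\sqrt Y}-\frac{c_1}{\sqrt{y_0}}+O(Y^{-1})\Big].
\label{eq:ratio}
\ee
Insert Eqs.~(\ref{eq:C}) and~(\ref{eq:ratio}) in Eq.~(\ref{eq:last}), and measure $z$ again from $\mu_Y$. This gives Eqs.~(\ref{eq:main}) and~(\ref{eq:Theta}), and completes the proof.

\subsection{The two distributions in the scaling region}

For $1\ll z\le\sqrt Y$, we may replace $U$ and $V$ by their asymptotes. With $\Phi=\exp[-z^2y_0/(2\sigma^2Y\tilde y_0)]$, the normalized distributions are
\be
\begin{aligned}
\frac PT&=c_p\left[\frac Y{y_0\tilde y_0}\right]^{3/2}(1+\Theta)\left[1-\frac1{\gamma(z-b)}\right]\Phi,\\
\frac G{\sigma_{\rm tot}}&=c_p\ln2\left[\frac Y{y_0\tilde y_0}\right]^{3/2}(1+\Theta)\left[1-\frac{1+\ln2+\gamma\nu}{\gamma(z-b)}\right]\Phi.
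\end{aligned}
\label{eq:scaling}
\ee
The relative error is $O(Y^{-3/5+\epsilon}+zY^{-1+\epsilon}+e^{-cz})$. It is smaller than $\Theta$ throughout the range $\ln Y\ll z\le Y^{1/2-2\epsilon}$. The factor $1+\Theta$ cancels in the ratio of the two distributions, which equals $\ln2$ up to the explicit terms in $1/z$.

The correction has two origins. The first two terms of $\Theta$ come from the relaxation of the saturation scale between $y_0$ and $Y$. The third one arises because the front keeps falling behind the line $x=vy$ while the ancestor's line of descent diffuses ahead of it, which helps this line to survive. The first effect always wins. With $\tau^2=(\sqrt Y-\sqrt{y_0})/(\sqrt Y+\sqrt{y_0})$,
\be
\Theta=-\frac{c_1}{\sqrt Y}\,\frac{\tau^2(2-\tau)}{1-\tau^2},
\ee
which is negative and increases with $y_0$. Small gaps are therefore more suppressed than large ones, whereas the leading law is symmetric under $y_0\leftrightarrow\tilde y_0$.

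At $Y=20$, the value used in Ref.~\cite{LM}, the formula gives $\Theta\simeq-0.27$, $-0.13$ and $-0.05$ for $y_0/Y=1/4$, $1/2$ and $3/4$. These numbers are only indicative, since the constants in our error bounds are not explicit and we have made no comparison with numerical solutions. The exponent $3/5$ is probably not optimal: by analogy with the position of the front~\cite{BBD}, we expect the next term to be of relative order $\ln Y/Y$. Its calculation remains open.

\end{document}
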